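\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{Thm}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}{Definition}

\newcommand{\cO}{\mathcal O}
\newcommand{\bS}{\mathbf S}
\newcommand{\bT}{\mathbf T}
\newcommand{\bB}{\mathbf B}
\newcommand{\LL}{\operatorname{LL}}
\newcommand{\pd}{\operatorname{pd}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\Ext}{\operatorname{Ext}}

\begin{document}

\title[Generalized Verma modules and Ising ground states]
{Loewy lengths of generalized Verma modules and Ising ground states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We realize ground state energies of planar Ising models as Loewy lengths of
generalized Verma modules for $\mathfrak{gl}_n$. It follows that this Loewy
length, which never exceeds $n^2$, is NP-hard to determine even up to an error
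of $n^{2-\varepsilon}$. Koszul duality carries the result over to the
projective dimensions of singular Verma modules and of twisted projective and
tilting modules. Unless $\mathrm P=\mathrm{NP}$, this rules out efficiently
computable formulas for these invariants, whose determination was posed as a
problem by Coulembier--Mazorchuk and by Ko--Mazorchuk--Mr\dj en.
\end{abstract}

\maketitle

\section{\bf Introduction.}

The basic numerical invariants of the principal block of category $\cO$ are
given by simple formulas. The Loewy length of a Verma module is read off from
the length function of the Weyl group \cite{Ir2}, and so is its projective
dimension. For generalized Verma modules much less is known. Their Loewy series
were studied by Irving and Shelton \cite{IS}, and were determined for Hermitian
symmetric pairs by Collingwood, Irving and Shelton \cite{CIS}. In general one
has only the Kazhdan--Lusztig recursion. By Koszul duality \cite{BGS}, the
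question is equivalent to finding the projective dimensions of Verma modules in
singular blocks.

\medskip

Coulembier and Mazorchuk \cite{CM} expressed the projective dimensions and
graded lengths of all structural modules, in all parabolic and singular blocks,
through two unknown functions $\mathtt d_\mu$ and $\mathtt s_\mu$. These are the
projective dimensions of the Verma modules and of the simple modules in the
singular block $\cO_\mu$. They obtained estimates for both, and computed them
for Hermitian symmetric pairs and for one further family of blocks of
$\mathfrak{sl}_n$. Finding closed expressions in general is the main problem
left open in their paper. Later Ko, Mazorchuk and Mr\dj en
\cite[\S 1.7]{KMM} asked for the projective dimensions of twisted and shuffled
projective and tilting modules.

\medskip

We show that for $\mathtt d_\mu$, and for the Loewy length of generalized Verma
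modules, there is no closed expression that can be evaluated in polynomial time,
unless $\mathrm P=\mathrm{NP}$. This excludes formulas of the kind found in the
known cases, since in type A both the length function and Lusztig's
$\mathbf a$-function are computable in polynomial time. Good estimates are
excluded as well: \emph{for every $\varepsilon>0$ it is NP-hard to determine
either invariant for $\mathfrak{gl}_n$ up to an additive error
$n^{2-\varepsilon}$} (Theorems \ref{main} and \ref{pdthm}). The exponent is
optimal, as both invariants are at most $\binom n2+1$. The same conclusion holds
for the two twisted families of \cite{KMM}. We do not decide the corresponding
question for $\mathtt s_\mu$.

\medskip

The hardness comes from an unconditional computation. We construct generalized
Verma modules whose Loewy length is, up to an explicit constant, the ground
state energy of an Ising model with external field on a subset of the square
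lattice (Theorem \ref{ising}). The construction uses Brundan's description
\cite{Br} of products of quantum minors, and the multiplicativity theorem of
Leclerc--Nazarov--Thibon \cite{LNT} and Caldero \cite{Ca}. That planar Ising
models in a field encode independent sets is an idea of Barahona \cite{Bar},
which we adapt to the couplings that occur here.

\section{\bf Preliminaries.}

In this section we fix notation and state the two known results on which the
construction rests.

\medskip

Let $k,m,N$ be positive integers with $k\le N$, and put $n=km$. Let
$\mathfrak p\subseteq\mathfrak{gl}_n(\mathbb C)$ consist of the block upper
triangular matrices with $m$ diagonal blocks of size $k$, and let
$\rho=(0,-1,\dots,1-n)$. By a \emph{tableau} we mean a sequence
$\bS=(S_1,\dots,S_m)$ of $k$-element subsets of $\{1,\dots,N\}$. Its
\emph{content} is $(\kappa_1,\dots,\kappa_N)$, where $\kappa_a$ is the number of
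$j$ with $a\in S_j$. We put
$$ \delta(\bS)=\tfrac12\Big(km^2-\sum_a\kappa_a^2\Big). $$
Let $\nu$ be the weight for which $\nu+\rho$ lists the elements of $S_1$ in
decreasing order, then those of $S_2$, and so on. It is dominant integral for
the Levi factor of $\mathfrak p$. We write $M(\bS)$ for the generalized Verma
module of highest weight $\nu$, and $L(\bS)$ for its simple quotient. The
composition factors of $M(\bS)$ are of the form $L(\bT)$, with $\bT$ of the same
content as $\bS$. Set
$$ d_{\bS\bT}(v)=\sum_{i\ge0}\,[\rad^iM(\bS)/\rad^{i+1}M(\bS):L(\bT)]\,v^i. $$
These polynomials form a unitriangular matrix, and the Loewy length of $M(\bS)$
is $\LL M(\bS)=1+\max_{\bT}\deg d_{\bS\bT}$.

\medskip

The algebra of quantum $k\times N$ matrices over $\mathbb Q(v^{1/2})$ has
generators $x_{ia}$ and, for $i<j$ and $a<b$, relations
\begin{gather*}
x_{ib}x_{ia}=v\,x_{ia}x_{ib},\qquad x_{ja}x_{ia}=v\,x_{ia}x_{ja},\qquad
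x_{ja}x_{ib}=x_{ib}x_{ja},\\
x_{jb}x_{ia}=x_{ia}x_{jb}+(v-v^{-1})\,x_{ib}x_{ja}.
\end{gather*}
It is a domain. For $S=\{s_1<\dots<s_k\}$ we have the quantum minor
$$ [S]=\sum_{\sigma\in\mathfrak S_k}(-v)^{-\ell(\sigma)}\,
x_{1,s_{\sigma(1)}}\cdots x_{k,s_{\sigma(k)}}. $$
Let $A$ be the subalgebra generated by these minors. Let $\psi$ be the ring
anti-automorphism that fixes each $x_{ia}$ and sends $v^{1/2}$ to $v^{-1/2}$. It
fixes every $[S]$.

\begin{Definition}
Two $k$-element sets $S,T$ are \emph{weakly separated} if there are no
$a<b<c<d$ such that $a,c$ lie in one of $S\setminus T$, $T\setminus S$ and $b,d$
lie in the other.
\end{Definition}

If $S\ne T$ are weakly separated then, after interchanging them if necessary,
$T\setminus S=T'\sqcup T''$ with $T'<S\setminus T<T''$. In this case
\begin{equation}\label{qcomm}
[T][S]=v^{|T''|-|T'|}\,[S][T].
\end{equation}
If $|Z|=k-2$ and $a<b<c<d$ lie outside $Z$ then, writing $Zac$ for
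$Z\cup\{a,c\}$ and so on, we have the quantum Pl\"ucker relation
\begin{equation}\label{plucker}
[Zac][Zbd]=v\,[Zab][Zcd]+v^{-1}[Zad][Zbc].
\end{equation}
For these relations see \cite{LZ} and \cite{Sc}.

\medskip

The algebra $A$ has a dual canonical basis, described in \cite[\S\S 6--7]{Br}
with $q=v^{-1}$. On the span of the products $[S_1]\cdots[S_m]$ of a fixed
content, the bar involution used there is $v^{-\delta(\bS)}\psi$. We multiply
the basis elements in this span by $v^{\delta(\bS)/2}$ and call the resulting
basis $\bB$. Thus every element of $\bB$ is fixed by $\psi$.

\begin{Thm}\label{dict}
There are elements $b_{\bT}\in\bB\cup\{0\}$, the nonzero ones being pairwise
distinct, such that for every tableau $\bS$
\begin{equation}\label{expand}
v^{\delta(\bS)/2}\,[S_1]\cdots[S_m]=\sum_{\bT}d_{\bS\bT}(v)\,b_{\bT}.
\end{equation}
\end{Thm}

This combines two published facts. The first is the graded Kazhdan--Lusztig
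theorem for parabolic category $\cO$. The blocks are Koszul \cite{BGS,Ba}, so
the radical layers of $M(\bS)$ are its graded pieces, and the $d_{\bS\bT}(v)$
express the monomial basis of $(\bigwedge^kV)^{\otimes m}$ in the dual canonical
basis; see \cite[\S 5]{BLW}. Here $V$ is the natural module of
$U_q(\mathfrak{gl}_N)$. The second is \cite[Lemma 25 and Theorem 26]{Br}:
multiplication of minors defines a map $(\bigwedge^kV)^{\otimes m}\to A$ which
sends the dual canonical basis elements indexed by standard tableaux to distinct
dual canonical basis elements, and the others to zero.

\begin{Thm}[\cite{LNT,Ca}]\label{mult}
If $S_1,\dots,S_m$ are pairwise weakly separated, with repetitions allowed, then
$[S_1]\cdots[S_m]$ is a power of $v^{1/2}$ times an element of $\bB$.
\end{Thm}

Caldero proves that if a quantum flag minor $q$-commutes with a dual canonical
basis element, then their product belongs to that basis up to a power of $q$.
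Together with \eqref{qcomm} this gives Theorem \ref{mult} by induction on $m$.
His statement is made in the quantum coordinate ring of the unipotent group.
Each graded piece of $A$ embeds in that ring, and these embeddings respect the
bases and the products of weight vectors up to powers of $v^{1/2}$.

\section{\bf Products of quantum minors.}

Our aim in this section is to compute the Loewy length of $M(\bS)$ for a large
family of tableaux.

\medskip

Suppose that the coordinates of $0\neq f\in A$ in the basis $\bB$ are Laurent
polynomials in $v^{1/2}$. We write $\deg f$ for the largest exponent of $v$ that
occurs in them. Many composition factors are invisible in \eqref{expand}, but
those in the last Loewy layer are not. The reason is the observation, familiar
from Irving's work \cite{Ir1}, that a submodule of a generalized Verma module is
as large as the module itself in the sense of Gelfand--Kirillov dimension.

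\begin{Lemma}\label{degree}
For every tableau $\bS$ we have
$$ \LL M(\bS)=1+\tfrac12\delta(\bS)+\deg\big([S_1]\cdots[S_m]\big). $$
\end{Lemma}

\begin{proof}
Let $\mathfrak u$ be the nilradical of the parabolic subalgebra opposite to
$\mathfrak p$, and let $F$ be the skew field of fractions of $U(\mathfrak u)$.
The function $\rk M=\dim_F F\otimes_{U(\mathfrak u)}M$ is additive on short
exact sequences. The module $M(\bS)$ is free over $U(\mathfrak u)$, and Weyl's
dimension formula for the Levi factor gives
$$ c\cdot\rk M(\bS)=\prod_{j=1}^m\ \prod_{a,b\in S_j,\ a<b}(b-a),
\qquad c=\big(1!\,2!\cdots(k-1)!\big)^m. $$
By Vandermonde's formula, the right hand side is the value of
$[S_1]\cdots[S_m]$ under the specialization $v^{1/2}=1$, $x_{ia}=a^{i-1}$. Since
$(d_{\bS\bT})$ is unitriangular over $\mathbb Z[v]$, we can solve \eqref{expand}
for the $b_{\bT}$. We find that $b_{\bT}$ specializes to $c\cdot\rk L(\bT)$.

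Now choose $\bT$ with $\deg d_{\bS\bT}$ maximal. Then $L(\bT)$ is a summand of
the last nonzero term of the radical series of $M(\bS)$. It is thus a nonzero
submodule of a free $U(\mathfrak u)$-module, so $\rk L(\bT)>0$ and
$b_{\bT}\ne0$. Hence the right hand side of \eqref{expand} has degree
$\LL M(\bS)-1$.
\end{proof}

We next arrange a family of minors on a lattice so that \eqref{plucker} becomes
the octahedron recurrence; compare \cite{Sp}. Fix $h\ge1$ and put
$$ D=2h+4,\qquad k=2D,\qquad N=5D,\qquad \Pi=\{-h,\dots,h\}^2. $$
A point $p=(p_1,p_2)\in\Pi$ is called even or odd according to the parity of
$p_1+p_2$, and interior if $|p_1|,|p_2|<h$. For $p\in\Pi$ and $-1\le t\le2$ with
$t+p_1+p_2$ even, let $S(p,t)$ be the set of integers in
$(z_1,z_2]\cup(z_3,z_4]$, where
\begin{align*}
z_1&=D+\tfrac12(t+p_1+p_2), & z_2&=2D+\tfrac12(t-p_1+p_2),\\
z_3&=3D+\tfrac12(t-p_1-p_2), & z_4&=4D+\tfrac12(t+p_1-p_2).
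\end{align*}
Note that $|z_i-iD|\le h+1<D/2$. The two intervals have $D-p_1$ and $D+p_1$
elements, so $|S(p,t)|=k$.

\begin{Lemma}\label{sep}
If $|t-t'|\le|p_1-p_1'|+|p_2-p_2'|$, then $S(p,t)$ and $S(p',t')$ are weakly
separated.
\end{Lemma}

\begin{proof}
The symmetric difference consists of four possibly empty intervals, one near
each of $D,2D,3D,4D$, and each of them is contained in one of the two sets. Weak
separation fails only if all four are nonempty and belong alternately to the two
sets. This means that the four differences $z_i-z_i'$ are all positive or all
negative. These differences are the numbers
$\frac12\big((t-t')\pm(p_1-p_1')\pm(p_2-p_2')\big)$, so the hypothesis excludes
this.
\end{proof}

Put $X_p=[S(p,0)]$ for even $p$ and $X_p=[S(p,1)]$ for odd $p$. By Lemma
\ref{sep} the index sets of these minors are pairwise weakly separated. Let
$(e_p)$ be the standard basis of $\mathbb Z^\Pi$. Then \eqref{qcomm} gives an
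explicit skew-symmetric form $\Lambda$ on $\mathbb Z^\Pi$ with
$$ X_pX_r=v^{\Lambda(e_p,e_r)}X_rX_p. $$
For $\alpha\in\mathbb N^\Pi$, let $X^\alpha$ be the unique multiple of
$\prod_pX_p^{\alpha(p)}$ by a power of $v^{1/2}$ that is fixed by $\psi$. Using
Theorem \ref{mult} for the first assertion, we have
\begin{equation}\label{torus}
X^\alpha\in\bB,\qquad
X^\alpha X^\beta=v^{\Lambda(\alpha,\beta)/2}X^{\alpha+\beta}.
\end{equation}

Let $p$ be an interior point. Put $t_p=0$, $\chi_p=-1$ if $p$ is even, and
$t_p=-1$, $\chi_p=1$ if $p$ is odd. Define
\begin{gather*}
U_p=[S(p,t_p)]\,[S(p,t_p+2)],\\
\eta_p=e_{p+(1,0)}+e_{p-(1,0)},\qquad \zeta_p=e_{p+(0,1)}+e_{p-(0,1)},\qquad
\gamma_p=\zeta_p-\eta_p.
\end{gather*}
The next lemma is an instance of the exchange relation and of the compatibility
condition for quantum seeds \cite{BZ}.

\begin{Lemma}\label{exchange}
For interior $p$ we have $U_p=X^{\eta_p}+v^{-1}X^{\zeta_p}$, and
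\begin{equation}\label{compat}
\Lambda(\alpha,\gamma_p)=2\chi_p\,\alpha(p)\qquad
\text{for all }\alpha\in\mathbb Z^\Pi.
\end{equation}
\end{Lemma}

\begin{proof}
Write $t=t_p$. Let $z_1,\dots,z_4$ be the endpoints belonging to $(p,t)$, let
$a,b,c,d$ be $z_1+1,\dots,z_4+1$, and put $Z=S(p,t)\setminus\{a,c\}$. Then
\begin{align*}
Zac&=S(p,t), & Zbd&=S(p,t+2),\\
Zab&=S(p-(1,0),\,t+1), & Zcd&=S(p+(1,0),\,t+1),\\
Zad&=S(p-(0,1),\,t+1), & Zbc&=S(p+(0,1),\,t+1).
\end{align*}
By \eqref{qcomm}, both $v[Zab][Zcd]$ and $[Zad][Zbc]$ are fixed by $\psi$. They
are therefore equal to $X^{\eta_p}$ and $X^{\zeta_p}$, and the first claim is
\eqref{plucker}.

We have $X_p=[Zac]$ if $p$ is even and $X_p=[Zbd]$ if $p$ is odd. Its index set
differs in one element from each of $Zab$, $Zcd$, $Zad$, $Zbc$. In both cases
\eqref{qcomm} gives $\Lambda(e_p,\eta_p)=0$ and $\Lambda(e_p,\zeta_p)=2\chi_p$.
This proves \eqref{compat} for $\alpha=e_p$. It also shows that $X^{\eta_p}$ and
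$X^{\zeta_p}$ are linearly independent.

Let $r\ne p$. The $t$-coordinate of $X_r$ differs from that of either factor of
$U_p$ by at most $2$, and this difference has the parity of the positive number
$|r_1-p_1|+|r_2-p_2|$. So Lemma \ref{sep} applies, and $X_rU_p=v^eU_pX_r$ for
some $e$. Since $A$ is a domain, it follows that
$$ \big(v^{\Lambda(e_r,\eta_p)}-v^e\big)X^{\eta_p}
+v^{-1}\big(v^{\Lambda(e_r,\zeta_p)}-v^e\big)X^{\zeta_p}=0. $$
Hence $\Lambda(e_r,\gamma_p)=0$, as required.
\end{proof}

Now let $\Gamma$ be a nonempty set of interior points, equipped with a total
order $\prec$ and with integers $b_p$ for $p\in\Gamma$. To these data we attach
the polynomial
\begin{equation}\label{energy}
H(\tau)=\sum_{p\in\Gamma}b_p\tau_p+\sum_{p\prec r}\chi_r\gamma_p(r)\,\tau_p\tau_r.
\end{equation}
The coefficient of $\tau_p\tau_r$ is $\pm1$ if $p$ and $r$ are neighbours in the
square lattice, and zero otherwise. For neighbours we have
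$\gamma_p(r)=\gamma_r(p)$ and $\chi_r=-\chi_p$, so \emph{this coefficient changes
sign when the order of $p$ and $r$ is reversed}. Thus $-H$ is the energy of an
Ising model with spins $\tau_p\in\{0,1\}$, in which the field is arbitrary and
the couplings are governed by $\prec$.

\begin{Thm}\label{ising}
Let $R\ge1$ be an integer and let $b=\max|b_p|$. In time polynomial in $h$, $b$
and $R$ one can construct a tableau $\bS$, with $k=4h+8$ and
$m\le R\,|\Gamma|\,(b+5)$, and a number $C$ such that
$$ \LL M(\bS)=C+R^2\max_{\tau\in\{0,1\}^\Gamma}H(\tau). $$
\end{Thm}

\begin{proof}
For nonnegative integers $n_p^+,n_p^-$, to be chosen below, consider
$$ f=\prod_{p\in\Gamma}X_p^{\,n_p^+}\cdot\prod_{p\in\Gamma}U_p^{\,R}\cdot
\prod_{p\in\Gamma}X_p^{\,n_p^-}, $$
each product being taken in the order $\prec$. This is a product of minors. Let
$\bS$ be the sequence of their index sets.

By \eqref{compat} we have $\Lambda(\eta_p,\zeta_p)=\Lambda(\eta_p,\gamma_p)=0$.
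The two terms of $U_p$ therefore commute, and
$$ U_p^{\,R}=\sum_{j=0}^R\binom Rj\,v^{-j}\,X^{R\eta_p+j\gamma_p}. $$
Multiplying out by means of \eqref{torus}, we obtain
\begin{equation}\label{sum}
f=\sum_{j\in\{0,\dots,R\}^\Gamma}\ \prod_{p\in\Gamma}\binom R{j_p}\,
v^{E(j)}\,X^{\alpha_j}
\end{equation}
for certain $\alpha_j\in\mathbb N^\Pi$. Here, with $n^\pm=\sum_pn_p^\pm e_p$,
\begin{align*}
E(j)=E(0)&-\sum_pj_p
+\frac12\sum_pj_p\big(\Lambda(n^+,\gamma_p)+\Lambda(\gamma_p,n^-)\big)\\
&+\frac12\sum_{p\prec r}\big(Rj_p\Lambda(\gamma_p,\eta_r)
+Rj_r\Lambda(\eta_p,\gamma_r)+j_pj_r\Lambda(\gamma_p,\gamma_r)\big).
\end{align*}
The constant $E(0)$ is half a sum of explicit values of $\Lambda$, and is
computable in polynomial time. By \eqref{compat} the formula becomes
$$ E(j)=E(0)+\sum_p\big(l_p+\chi_p(n_p^+-n_p^-)\big)j_p
+\sum_{p\prec r}\chi_r\gamma_p(r)\,j_pj_r, $$
where
$$ l_p=-1+R\chi_p\Big(\sum_{r\prec p}\eta_r(p)-\sum_{r\succ p}\eta_r(p)\Big) $$
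is an integer with $|l_p|\le2R+1$. Choose $n_p^+$ and $n_p^-$, one of them zero,
such that $l_p+\chi_p(n_p^+-n_p^-)=Rb_p$. Then $n_p^++n_p^-\le R(b+3)$, which
gives the bound on $m$, and
$$ E(j)=E(0)+R^2H(j/R). $$

The elements $X^{\alpha_j}$ belong to $\bB$ and the binomial coefficients are
positive. So there is no cancellation in \eqref{sum}, and $\deg f=\max_jE(j)$.
Since $H$ is affine in each variable separately, its maximum on $[0,1]^\Gamma$
is attained on $\{0,1\}^\Gamma$. Lemma \ref{degree} now gives the theorem, with
$C=1+\frac12\delta(\bS)+E(0)$.
\end{proof}

\section{\bf Independent sets and the Loewy length.}

For a graph $G$, let $\iota(G)$ be the largest size of a set of pairwise
nonadjacent vertices. By Garey and Johnson \cite{GJ}, it is NP-complete to
decide whether $\iota(G)$ is at least a given integer, even for simple planar
graphs with all degrees at most $3$. (They state the equivalent result for
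vertex covers.) We shall express $\iota(G)$ through a function of the form
\eqref{energy}. The point requiring care is that the signs of the couplings must
come from a total order.

\begin{Lemma}\label{reduction}
Let $G$ be a nonempty simple planar graph with all degrees at most $3$. In
polynomial time one can construct $h$, $\Gamma$, $\prec$, $(b_p)$ and an integer
$c$ such that
$$ \max_{\tau\in\{0,1\}^\Gamma}H(\tau)=\iota(G)+c. $$
Here $h$ is polynomially bounded in the size of $G$, and the $|b_p|$ are bounded
by an absolute constant.
\end{Lemma}

\begin{proof}
In polynomial time $G$ can be drawn in a square grid of polynomial size, with
its vertices at lattice points and its edges as internally disjoint lattice
paths \cite{Va,TT}. Dilate the drawing by the factor $3$, let $\Gamma$ be the
set of lattice points on it, and take $h$ so large that these are interior
points of $\Pi$. Two neighbouring points of $\Gamma$ lie on a common dilated
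unit segment, and at least one of them is not an end of that segment. The
segment therefore belongs to the drawing. So the subgraph of the lattice induced
on $\Gamma$ is a subdivision of $G$, in which each edge $e$ has become a path
$r_0,r_1,\dots,r_l$ with $l\ge3$.

Introduce variables $\sigma_p\in\{0,1\}$ for $p\in\Gamma$, and put
$$ \varphi_e=-\sum_{i=0}^{l-2}\sigma_{r_i}(1-\sigma_{r_{i+1}})
-\sigma_{r_{l-1}}\sigma_{r_l},\qquad
\Phi=\sum_{p\text{ a vertex of }G}\sigma_p+\sum_e\varphi_e. $$
The maximum of $\varphi_e$ over the inner variables of its path is
$-\sigma_{r_0}\sigma_{r_l}$. Indeed, every summand is at most $0$, and giving
all inner variables the value $\sigma_{r_0}$ attains
$-\sigma_{r_0}\sigma_{r_l}$. If $\sigma_{r_0}=\sigma_{r_l}=1$, then either the
value drops from $1$ to $0$ somewhere along the path, or $\sigma_{r_{l-1}}=1$;
in both cases $\varphi_e\le-1$. Hence $\max\Phi$ is the maximum, over all sets
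$I$ of vertices of $G$, of $|I|$ minus the number of edges inside $I$. Deleting
an end of such an edge from $I$ does not decrease this quantity. Therefore
$\max\Phi=\iota(G)$.

Along each path the coefficients of the quadratic terms of $\Phi$ are
$1,\dots,1,-1$, with product $-1$. We now orient the edges of the subdivision.
An arrow $p\to r$ is to mean $p\prec r$, so it carries the sign
$\chi_r\gamma_p(r)$. On each path, let the first two edges point towards $r_1$,
and orient the others arbitrarily. Reversing the last edge if necessary, we
arrange that the product of the signs along the path is $-1$. Every cycle of the
subdivision contains one of these paths entirely, and hence contains a sink. The
orientation is thus acyclic, and it extends to a total order $\prec$ on
$\Gamma$.

Finally we change variables. At the vertices of $G$ put $\sigma_p=\tau_p$. At
the inner points $p=r_1,\dots,r_{l-1}$ of a path, choose successively
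$\sigma_p=\tau_p$ or $\sigma_p=1-\tau_p$, in such a way that the first $l-1$
quadratic coefficients agree with the signs of the corresponding edges. These
substitutions preserve the product of the coefficients along the path, so the
last coefficient agrees as well. In the new variables $\Phi$ has the same
quadratic part as \eqref{energy}. Its linear coefficients are bounded integers.
We take them as the $b_p$, and take $-c$ to be the constant term.
\end{proof}

We can now prove the result on Loewy lengths stated in the introduction.

\begin{Thm}\label{main}
Given a tableau $\bS$ and an integer $s$, it is NP-hard to decide whether
$\LL M(\bS)\ge s$. Moreover, let $\varepsilon>0$. If a polynomial time algorithm
computes the Loewy length of every $\mathfrak{gl}_n$-module $M(\bS)$ up to an
additive error $n^{2-\varepsilon}$, then $\mathrm P=\mathrm{NP}$.
\end{Thm}

\begin{proof}
Let $G$ be as in Lemma \ref{reduction}, with $g$ vertices. Together with Theorem
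\ref{ising}, that lemma produces a tableau $\bS$ and an integer $C'$, in time
polynomial in $g$ and $R$, such that
\begin{equation}\label{final}
\LL M(\bS)=C'+R^2\,\iota(G),\qquad n\le R\,P(g).
\end{equation}
Here $P$ is a fixed polynomial. The case $R=1$ proves the first assertion.

For the second we may assume that $1/\varepsilon$ is an integer. Take
$R=(3P(g)^2)^{1/\varepsilon}$, where we choose $P$ with positive integer
coefficients. This is polynomial in $g$, and
$$ n^{2-\varepsilon}\le R^{2-\varepsilon}P(g)^2=R^2/3. $$
So by \eqref{final} an approximation of $\LL M(\bS)$ with this error determines
$\iota(G)$.
\end{proof}

\section{\bf Projective dimensions.}

We now pass to singular blocks, in the notation of \cite{CM}. Restriction to
$\mathfrak{sl}_n$ changes none of the invariants considered. Let
$W=\mathfrak S_n$, with longest element $w_0$. For an integral weight $\mu$ that
is dominant for the dot action, let $W_\mu$ be its stabilizer and $w_0^\mu$ the
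longest element of $W_\mu$. We write $\Delta(y\cdot\mu)$ and
$\nabla(y\cdot\mu)$ for the Verma and dual Verma modules in the block $\cO_\mu$,
where $y$ is longest in $yW_\mu$, and put
$$ \mathtt d_\mu(y)=\pd\Delta(y\cdot\mu). $$
Generalized Verma modules whose Levi factor has Weyl group $W_\mu$ are denoted
by $\Delta^\mu(w\cdot\lambda)$, with $w$ longest in $wW_\lambda$.

\medskip

Koszul duality \cite{BGS,Ba} interchanges the singular and the parabolic datum,
and turns the graded length of a standard module into a projective dimension. It
also matches translation functors with Zuckerman functors \cite{RH,MOS}, so that
a change of singularity on one side corresponds to a change of parabolic on the
other. We need the following numerical consequences, contained in the second
table of \cite[\S 1]{CM}:
\begin{align}
\LL\Delta^\mu(w\cdot\lambda)
&=1+\mathtt d_\mu(w_0w_0^\lambda w^{-1})-\ell(w_0^\lambda),\label{cm1}\\
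\pd\nabla(y\cdot\mu)
&=\mathtt d_\mu(w_0yw_0^\mu)+\mathbf a(w_0w_0^\mu).\label{cm2}
\end{align}
Let $\theta_x$, for $x\in W$, be the indecomposable projective functors on the
principal block. The twisted projective modules are the
$\theta_x\Delta(y\cdot0)$, and the twisted tilting modules are the
$\theta_x\nabla(y\cdot0)$; see \cite[\S 1.7]{KMM}.

\begin{Thm}\label{pdthm}
Let $\varepsilon>0$. Unless $\mathrm P=\mathrm{NP}$, none of the following
invariants for $\mathfrak{sl}_n$ can be computed in polynomial time from the
permutations and the parabolic subgroup involved, not even up to an additive
error $n^{2-\varepsilon}$:
\begin{enumerate}
\item[(a)] the projective dimension of $\Delta(y\cdot\mu)$;
\item[(b)] the projective dimension of $\nabla(y\cdot\mu)$;
\item[(c)] the Loewy length of $\Delta^\mu(w\cdot0)$;
\item[(d)] the projective dimension of $\theta_x\Delta(y\cdot0)$, and that of
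$\theta_x\nabla(y\cdot0)$.
\end{enumerate}
\end{Thm}

\begin{proof}
Given a tableau $\bS$, choose $\mu$ with $W_\mu=\mathfrak S_k^{\,m}$. Sorting the
entries of $\bS$ yields, in polynomial time, a weight $\lambda$ and a
permutation $w$ with $M(\bS)=\Delta^\mu(w\cdot\lambda)$. Put
$y=w_0w_0^\lambda w^{-1}$. By \eqref{cm1}, the numbers $\LL M(\bS)$ and
$\mathtt d_\mu(y)$ differ by a known integer, and they refer to the same $n$. So
(a) follows from Theorem \ref{main}.

The map $y\mapsto w_0yw_0^\mu$ is an involution on the longest coset
representatives, and the $\mathbf a$-function is computed from the
Robinson--Schensted shape. Hence \eqref{cm2} reduces (a) to (b). Formula
\eqref{cm1} for the regular block gives
$\LL\Delta^\mu(y^{-1}w_0\cdot0)=1+\mathtt d_\mu(y)$, which proves (c).

For (d), let $\theta^{on}$ and $\theta^{out}$ be the translation functors onto
and out of the $\mu$-wall. Both are exact and preserve projectives, and
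$\theta^{on}\theta^{out}$ is a direct sum of copies of the identity. So
$\theta^{out}$ preserves projective dimension. For $x=w_0^\mu$ we have
$\theta_x=\theta^{out}\theta^{on}$, and therefore
$$ \theta_x\Delta(y\cdot0)\cong\theta^{out}\Delta(y\cdot\mu),\qquad
\theta_x\nabla(y\cdot0)\cong\theta^{out}\nabla(y\cdot\mu). $$
Thus (d) follows from (a) and (b).
\end{proof}

The result is not confined to type A.

\begin{Corollary}
Parts {\rm(a)} and {\rm(c)} of Theorem \ref{pdthm}, and the statement about
twisted projective modules in {\rm(d)}, also hold in each of the series $B_n$,
$C_n$ and $D_n$.
\end{Corollary}

\begin{proof}
Regard $\mathfrak S_n$ as a standard parabolic subgroup of the larger Weyl
group, and let $W_\mu\subseteq\mathfrak S_n$ and $y\in\mathfrak S_n$. The number
$\mathtt d_\mu(y)$ is the largest degree of the polynomials
$$ \sum_i(-v)^i\dim\Ext^i\big(\Delta(y\cdot\mu),L(z\cdot\mu)\big),\qquad z\le y. $$
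Verma modules have linear projective resolutions \cite{BGS}, so these
polynomials are the entries of the inverse of the graded decomposition matrix of
$\cO_\mu$. That matrix is triangular for the Bruhat order, and its entries are
normalized Kazhdan--Lusztig polynomials. Hence $\mathtt d_\mu(y)$ depends only
on the Kazhdan--Lusztig polynomials of elements below $y$, and it has the same
value as for $\mathfrak{sl}_n$. This proves (a). The other two statements follow
from (a) as before.
\end{proof}

\end{document}
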